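\documentclass[12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\def\C{\mathcal C}
\def\F{\mathcal F}
\def\P{\mathcal P}
\def\I{\mathcal I}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\dbox{\delta_{\Box}}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\Sample}{Sample}
\DeclareMathOperator{\wt}{wt}

\title[Limits of random $H$-free graphs]{Random $H$-free graphs:\\ prescribed graphon limits and non-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniform random graphs with no induced copy of a fixed graph $H$. When $H$ is the path on four vertices, they converge to the Brownian cographon.
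We first show that one forbidden subgraph can do the work of finitely many. For every class $\C$ with finitely many forbidden induced subgraphs, superexponential growth and $e^{o(n^2)}$ graphs of size $n$, there is an $H$ such that the uniform $H$-free graph consists of a uniform graph of $\C$ and some stable sets, joined by independent fair edges.
We then determine which random cographons are limits of uniform graphs in a class with finitely many forbidden induced subgraphs. They are exactly those whose expected subgraph densities are limits of computable sequences, and each of them is a block of the limit of $H$-free graphs for some $H$.
Finally, we answer a question of Janson in the negative, already for one forbidden subgraph: for some $H$, the uniform $H$-free graph (labeled or unlabeled) has no graphon limit.

The proofs combine a random construction in an affine plane, switching arguments and the decomposition of cotrees with marked leaves.
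\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs, and \emph{finitely defined} if it is obtained by forbidding finitely many induced subgraphs. The basic example is the class of \emph{$H$-free} graphs, which have no induced copy of a given graph $H$. This paper is about the graphon limit of a large uniform random graph in such a class.

Janson \cite[Remark 1.6]{Janson} asked whether a uniform random graph in a given class converges in distribution to a random graphon, in the labeled and in the unlabeled setting. For a hereditary class, Hatami, Janson and Szegedy \cite{HJS} proved convergence when a single graphon of the class maximizes entropy. This does not decide the question for \emph{thin} classes, those with $e^{o(n^2)}$ graphs of size $n$, where all graphons have entropy zero.

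Thin classes have therefore been treated one by one. For cographs, that is, $P_4$-free graphs, Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{Cographs} and Stufler \cite{Stufler} found a random limit, the Brownian cographon. It was predicted in \cite{Cographs} that this object is universal among small substitution-closed classes, and Lenoir \cite{Lenoir} obtained it for several classes with few $P_4$'s. Other limits have been found for threshold graphs \cite{DHJ}, for some intersection graphs \cite{Intersection}, and in the models of \cite{StuflerPD}.

The typical structure of $H$-free graphs is an older subject, going back to \cite{EKR,PS}. It is known for cliques, cycles, trees and critical graphs; see \cite{BB,Reed,RY} and the references there. For general $H$, Alon, Balogh, Bollob\'as and Morris \cite{ABBM} showed that almost every $H$-free graph splits, up to $o(n)$ vertices, into a fixed number of parts that belong to a thin class. Their theorem leaves open what happens inside the parts. Norin and Yuditsky \cite{NY} constructed graphs $H$ for which the answer is more complicated than had been conjectured.

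These works raise two questions. Does the uniform $H$-free graph always have a limit? And which limits can be produced by finitely many forbidden subgraphs? We answer the first one, and we answer the second one for limits that are cographons.

\subsection{Main results}
We write $\C_n$ for the set of graphs of $\C$ with vertex set $[n]$. Uniform graphs are labeled unless stated otherwise. Call $\C$ \emph{admissible} if it is finitely defined and thin, and $|\C_n|^{1/n}\to\infty$. Cographs form an admissible class.

For a graphon $W$ and $r\ge2$, cut $[0,1]$ into $r$ equal intervals. Let $\Phi_r(W)$ be the graphon equal to a rescaled copy of $W$ on the first diagonal block, to $0$ on the other diagonal blocks, and to $1/2$ elsewhere.

\begin{theorem}\label{th:one}
From the forbidden subgraphs of an admissible class $\C$, one can compute a graph $H$ and an integer $r\ge 2$ with the following property. The uniform $H$-free graph on $[n]$ is at total variation distance $o(1)$ from the graph built as follows.
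\begin{itemize}
\item Choose a partition $(V_1,\dots,V_r)$ of $[n]$ with probability proportional to
$|\C_{|V_1|}|\,2^{\sum_{i<j}|V_i||V_j|}$.
\item Put a uniform graph of $\C$ on $V_1$, and no edges inside $V_2,\dots,V_r$.
\item Join vertices of different parts independently with probability $1/2$.
\end{itemize}
After forgetting labels, the same holds for the uniform unlabeled $H$-free graph.
If the uniform graph of $\C$ converges in distribution to $\bm W$, then the uniform $H$-free graph, labeled or unlabeled, converges in distribution to $\Phi_r(\bm W)$.
\end{theorem}

In particular, the Brownian cographon appears in the limit of $H$-free graphs for graphs $H$ other than $P_4$. Our second result describes everything that can take its place.

Let $\Dens(g,W)$ be the induced density of a graph $g$ in a graphon $W$. A \emph{cographon} is a graphon with $\Dens(P_4,W)=0$. A random graphon $\bm W$ is \emph{limit-computable} if there is a computable function $q$ with rational values such that
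\[
q(g,j)\xrightarrow[j\to\infty]{}\E[\Dens(g,\bm W)]\qquad\text{for every graph }g.
\]
No rate of convergence is required.

\begin{theorem}\label{th:all}
For a random cographon $\bm W$, the following assertions are equivalent:
\begin{enumerate}
\item[(a)] $\bm W$ is limit-computable;
\item[(b)] the uniform graph of some finitely defined class converges in distribution to $\bm W$;
\item[(c)] for some $H$ and $r$, the uniform $H$-free graph converges in distribution to $\Phi_r(\bm W)$.
\end{enumerate}
In \emph{(b)}, the class can be chosen with $n^{O(n)}$ graphs of size $n$.
\end{theorem}

Only countably many laws can satisfy (b), and the theorem says which ones do. For example, the Brownian cographon of parameter $p$ satisfies (b) exactly when $p$ is the limit of a computable sequence of rationals. Thus finite definability and factorial growth give the Brownian cographon no special role among cographons. A universality statement needs a structural hypothesis, such as the closure under substitution proposed in \cite{Cographs}.

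Our third result answers Janson's question.

\begin{theorem}\label{th:none}
The following hold both for labeled and for unlabeled graphs.
\begin{enumerate}
\item[(i)] There is a graph $H$ for which the uniform $H$-free graph has no graphon limit. Even its expected edge density does not converge.
\item[(ii)] No algorithm decides, given $H$, whether the uniform $H$-free graph converges.
\item[(iii)] No algorithm identifies the limit from $H$ and $r$, even under the promise that it is one of the two step functions $\Phi_r(0)$ and $\Phi_r(1)$.
\end{enumerate}
\end{theorem}

With infinitely many forbidden subgraphs, irregular behavior is to be expected, since the growth of the class can itself oscillate \cite{BBW}. We know of no earlier example of non-convergence for a finitely defined class.

\begin{remark}
The work closest to Theorem~\ref{th:one} is \cite{NY}, from which we take the idea of building $H$ by planting partitions in a random structure. The analysis there requires the parts to exclude a subgraph of a star and the complement of such a subgraph, which cographs do not. Theorems~\ref{th:all} and~\ref{th:none} are in the spirit of universality and undecidability results for subshifts \cite{HM}, Gibbs measures at low temperature \cite{CH}, and extremal problems on graphs and hypergraphs \cite{HN,CKM,LiLiu}. We use none of these results.
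\end{remark}

\subsection{Proof strategy}
We begin with Theorem~\ref{th:one}. Let $\P^r$ be the class of graphs that can be partitioned into a graph of $\C$ and $r-1$ stable sets. We construct a graph $H\notin\P^r$ in which every small obstruction can be completed by stable sets to a partition of $H$. The difficulty is that $r$ is much larger than the size of these obstructions. We must therefore show that a typical graph outside $\P^r$ has an obstruction whose size does not depend on $r$. This comes from an entropy inequality: a bounded set of vertices behaves randomly towards all but boundedly many parts.

For Theorem~\ref{th:all}, the starting point is the product formula of \cite{Cographs} for cotrees with marked leaves. It implies that a uniform cograph can be steered. If we prescribe in a suitable way the subgraph induced by a large fixed number of its vertices, the whole cograph comes close to any graphon of cographs that we like. We add to the cograph $o(n)$ vertices that encode the run of a counter machine, and let the machine do the prescribing.

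In a hereditary class, nothing can force the machine to be present, or to run for long. We arrange instead that most graphs of the class contain a long run, because any other graph can be modified in many ways to produce further graphs of the class.

Both constructions are effective. Theorem~\ref{th:none} then follows from Kleene's recursion theorem: the machine computes the edge density of its own $H$-free graphs, and changes its target whenever the target is approached.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects preliminaries. The graph $H$ is built in Section~\ref{sec:H}, and Theorem~\ref{th:one} is proved in Section~\ref{sec:typical}. Section~\ref{sec:cond} studies conditioned cographs. Theorem~\ref{th:all} is proved in Section~\ref{sec:machine} and Theorem~\ref{th:none} in Section~\ref{sec:none}.

\section{Hereditary classes, graphons and shattered sets}\label{sec:prelim}

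\subsection{Terminology and notation}
Graphs are simple, subgraphs are induced, and parts of a partition may be empty. Two disjoint vertex sets are \emph{complete} (resp.\ \emph{anticomplete}) if all (resp.\ none) of the edges between them are present. The \emph{trace} of a vertex $v\notin X$ on $X$ is its set of neighbors in $X$.

A hereditary class is finitely defined exactly when, for some $h_0$, membership is determined by the subgraphs with at most $h_0$ vertices. We use the same terminology for vertex-colored graphs. We write w.h.p.\ for ``with probability tending to $1$''.

\subsection{Graphons}
We use the notation of \cite[Section 3]{Cographs}: $W_G$ is the graphon of a graph $G$, $\dbox$ is the cut distance, and $\Sample_\ell(W)$ is the graph on $\ell$ vertices sampled from $W$. Random graphons converge in distribution if and only if their expected subgraph densities converge \cite[Theorem 3.1]{DJ}. Moreover, $\Sample_\ell(\bm W)$ converges in distribution to $\bm W$.

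\begin{lemma}\label{lem:lists}
Let $\bm W$ be a limit-computable random cographon. There is a computable sequence $(\Lambda_\ell)_{\ell\ge3}$ of nonempty finite lists of cographs on $[\ell]$ such that a uniform entry of $\Lambda_\ell$ converges in distribution to $\bm W$.
\end{lemma}

\begin{proof}
Enumerate all graphs as $g_1,g_2,\dots$. We may assume that $q$ takes values in $[0,1]$. Among the lists of $\ell2^{\ell^2}$ cographs on $[\ell]$, let $\Lambda_\ell$ be the first that minimizes
\[
\sum_{i\le\ell}2^{-i}\,\big|\E[\Dens(g_i,W_{\bm g})]-q(g_i,\ell)\big|,
\]
where $\bm g$ is a uniform entry of the list. Since $\Sample_\ell(\bm W)$ is almost surely a cograph, some list approximates its law within $1/\ell$ in total variation. For these lists the sum tends to $0$, so it also does for $\Lambda_\ell$.
\end{proof}

\subsection{Shattered sets}
A set $X$ is \emph{shattered} by a set $Z$ if every subset of $X$ is the trace of a vertex of $Z\setminus X$. A vertex set, or a graph, is \emph{$d$-tame} if it shatters none of its $d$-element subsets. Stable sets are $d$-tame for all $d\ge1$. The next facts are standard.

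\begin{lemma}\label{lem:basic}
Let $\C$ be an infinite thin hereditary class.
\begin{enumerate}
\item[(i)] For some $d$, all graphs of $\C$ are $d$-tame.
\item[(ii)] We have $|\C_{m+1}|\le2^{o(m)}|\C_m|$.
\item[(iii)] If two disjoint sets of $u\ge2^d$ vertices are joined by independent fair edges, their union is $d$-tame with probability at most $e^{-cu^2}$, where $c=c(d)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, every bipartite graph on $m+m$ vertices with distinct neighborhoods on one side occurs between the two halves of a graph of $\C_{2m}$. Then $|\C_{2m}|\ge2^{(1-o(1))m^2}$, a contradiction.

For (ii), each pair of elements of $[m+1]$ lies in $m-1$ subsets of size $m$. Shearer's inequality gives $|\C_{m+1}|^{m-1}\le|\C_m|^{m+1}$, and we conclude since $\C$ is thin.

For (iii), cut one set into groups of size $d$ and the other into groups of size $2^d$. Each pair of groups independently gives a shattered set with probability at least $2^{-d2^d}$.
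\end{proof}

The \emph{coloring number} of a hereditary class is the largest $r$ such that, for some $0\le t\le r$, the class contains all graphs that can be partitioned into $t$ cliques and $r-t$ stable sets.

\begin{theorem}[{\cite[Theorems 1 and 2]{ABBM}}]\label{th:ABBM}
Let $\F$ be a hereditary class with coloring number $r$. There are $d'$ and $\eps>0$ such that all but $o(|\F_n|)$ graphs of $\F_n$ can be partitioned into $r$ sets that are $d'$-tame and a set of at most $n^{1-\eps}$ vertices. Moreover, for each $d'$, there are $2^{o(n^2)}$ graphs on $[n]$ that are $d'$-tame.
\end{theorem}

\section{A graph with prescribed partitions}\label{sec:H}

In this section, $\C$ is a hereditary class of $d$-tame graphs. Recall that $\P^r$ consists of the graphs that can be partitioned into a graph of $\C$ and $r-1$ stable sets.

\begin{proposition}\label{prop:H}
For all $a,y\ge1$, there exist $r>a$ and a graph $H$ such that:
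\begin{enumerate}
\item[(a)] $H\notin\P^r$;
\item[(b)] for every graph $B\notin\P^a$ with at most $y$ vertices, $H$ can be partitioned into a copy of $B$ and $r-a$ stable sets;
\item[(c)] for every $2\le t\le r$, $H$ can be partitioned into $t$ cliques and $r-t$ stable sets.
\end{enumerate}
\end{proposition}

\subsection{Construction}
Let $q$ be a large prime; asymptotic notation in this section refers to $q\to\infty$. Set
\[
w=\lceil q^{1/3}\rceil,\qquad u=\lceil\log^2q\rceil,\qquad s=q+qw,\qquad r=s+a.
\]
The vertex set of $H$ consists of the plane $\mathbb F_q^2$ and of $q$ disjoint $w\times w$ grids. We prescribe some of the edges and non-edges.
\begin{itemize}
\item In each grid, the rows are stable and the columns are cliques.
\item For each graph $B$ as in (b), we place a copy of $B$ on the vertical line $\{0\}\times\mathbb F_q$, these copies being disjoint. We choose a slope $\sigma_B\in\mathbb F_q$. The $q$ lines of this slope, with the vertices of $B$ removed, are stable.
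\item For each $t\in\{2,\dots,w+1\}\cup\{q-w+1,\dots,q\}$,we choose a slope $\sigma_t\in\mathbb F_q$. Among the lines of this slope, $t$ are cliques and the others are stable.
\end{itemize}
The chosen slopes are distinct, and their number is $M=O(w)$. From now on, a \emph{line} is one of the cliques and stable sets just listed. It is \emph{long} if it lies in the plane and \emph{short} if it is a row or a column. Two lines share at most one vertex, so the prescriptions are compatible. All other pairs are independent fair edges.

The lines of slope $\sigma_B$ and the rows give (b). For (c), use the lines of a slope $\sigma_t$, the columns of some grids and the rows of the others. This gives partitions into $s$ lines with any number of cliques from $2$ to $s$. We then add empty parts.

A vertex outside a line $L$ forms at most $M+1$ prescribed pairs with $L$ if $L$ is long, and at most one if $L$ is short. Lemma~\ref{lem:basic}(iii), the Chernoff bound and union bounds show that w.h.p.\ the following hold.
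\begin{enumerate}
\item[(H1)] If there is no prescribed pair between two disjoint sets of $u$ vertices, then their union is not $d$-tame.
\item[(H2)] If $X$ is disjoint from a line $L$ and $|X|\le y$, then each subset of $X$ is the trace of at least $\frac23\,2^{-|X|}|L|$ vertices of $L$.
\end{enumerate}
We fix such an $H$. It remains to prove (a).

\subsection{Tame sets are close to lines}
Give weight $1/q$ to the vertices of the plane and $1/w$ to the others. The total weight is $s$, and every line has weight $1-O(1/q)$ and at most $1$.

\begin{lemma}\label{lem:line}
For every $d$-tame set $Z$, there is a line $L(Z)$ with $\wt(Z\setminus L(Z))=o(1)$, uniformly in $Z$. A stable set of weight more than $3/4$ is contained in a stable line.
\end{lemma}

\begin{proof}
Suppose that $Z$ has at least $(M+2)u$ vertices in a long line $L$, or at least $2u$ in a short line $L$. Then (H1) gives $|Z\setminus L|<u$, and we take $L(Z)=L$.

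Otherwise, a vertex of the plane forms $O(M^2u)$ prescribed pairs with $Z$, and a vertex of a grid forms $O(u)$. By (H1), $Z$ has $O(M^2u^2)$ vertices in the plane and $O(u^2)$ in the grids. Its weight is $o(1)$, and any line will do.

Finally, a vertex outside $L(Z)$ is adjacent to a third of $L(Z)$ by (H2). So a stable set $Z$ that is not contained in $L(Z)$ has weight at most $2/3+o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:H}(a)}
Suppose that $H$ has a partition into a class $Z_0$ inducing a graph of $\C$ and $r-1$ stable classes. Call a stable class \emph{heavy} if its weight exceeds $3/4$; we then take for $L(Z)$ the line containing it. Distinct heavy classes lie in distinct lines.

All stable classes have weight at most $1$, and $\wt(Z_0)\le1+o(1)$. Since $r-s=a$,
\begin{equation}\label{eq:deficit}
\sum_{Z\text{ stable class}}(1-\wt(Z))\le a+o(1).
\end{equation}
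So at most $4a$ stable classes are not heavy. There are $qw$ rows, hence at least $q-3a-1$ heavy classes lie in the plane.

Let $\sigma$ be the most frequent slope among these classes. Say that $n_\sigma$ of them have slope $\sigma$ and $n'$ do not. The classes are disjoint and non-parallel affine lines meet, so \eqref{eq:deficit} gives $n'n_\sigma\le(a+1)q$. From $n_\sigma\ge q/(2M)$ we get $n'=o(q)$. Hence $n_\sigma\ge q/2$, and $n'\le2a+2$.

Call the $s$ lines that are rows or have slope $\sigma$ the \emph{main lines}. All classes but at most $6a+3$ are heavy and contained in a main line. Each of the others, say $Z$, contains $o(|L|)$ vertices of any line $L\ne L(Z)$. Say that $Z$ is \emph{attached} to $L(Z)$. We have shown:
\begin{equation}\label{eq:attached}
\text{all but $o(|L|)$ vertices of a main line $L$ lie in classes attached to $L$.}
\end{equation}

Suppose first that $\sigma=\sigma_t$. Two main lines are cliques, and one of them differs from $L(Z_0)$. The classes attached to it are at most $4a$ stable sets, each containing at most one of its vertices. This contradicts \eqref{eq:attached}.

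Suppose now that $\sigma=\sigma_B$. By (H2), a positive proportion of each main line $L$ is complete to $B$. If $L\neq L(Z_0)$, some stable class attached to $L$ contains such a vertex, and is therefore disjoint from $B$. Thus at least $s-1$ of the $s+a-1$ stable classes avoid $B$.

Since $B\notin\P^a$, exactly $a$ stable classes meet $B$. It follows that $L_0=L(Z_0)$ is a main line and that every stable class attached to $L_0$ meets $B$. Put $B_0=B\cap Z_0$. A vertex of $L_0$ that is complete to $B\setminus B_0$ lies in no stable class attached to $L_0$. By (H2) and \eqref{eq:attached}, the stable set $Z_0\cap L_0$ then contains at least $|B|$ vertices with any given trace on $B_0$.

Consequently, if $S$ is any stable class, the subgraph on $B_0\cup(S\cap B)$ embeds in $H[Z_0]$, so it belongs to $\C$. Taking for $S$ one of the $a$ stable classes that meet $B$, we get $B\in\P^a$, a contradiction. \qed

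\section{The typical $H$-free graph}\label{sec:typical}

\subsection{Choice of $H$}
Fix an admissible class $\C$. Let $h_0\ge2$ bound the sizes of its forbidden subgraphs, and let $d$ be as in Lemma~\ref{lem:basic}(i). Define
\[
u_0=0,\qquad u_{j+1}=u_j+h_02^{u_j},\qquad x_0=2d(1+4^du_d),\qquad a=x_02^{x_0}+3.
\]
Choose a perfect square $k$ divisible by $2^{x_0}$, with $\sqrt k>a2^{x_0}$. By Lemma~\ref{lem:basic}(iii), if $k$ is large enough, there is a bipartite graph $\Xi$ on $k+k$ vertices in which any $\sqrt k$ vertices from one side and $\sqrt k$ from the other side give a shattered $d$-set across the two sides. Disjoint $k$-tuples of vertices in a graph are called \emph{pads} if the edges between any two of them form a copy of $\Xi$.

\begin{observation}\label{obs:pads}
Let a graph be partitioned into $a$ classes that are $d$-tame. A class has $\sqrt k$ vertices in at most one pad, and each pad has $\sqrt k$ vertices in some class. So the graph does not contain $a+1$ pads. If it contains $a$ pads, they are matched bijectively with the classes, and each pad has fewer than $a\sqrt k$ vertices outside its class.
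\end{observation}

Apply Proposition~\ref{prop:H} with $y=x_0+(a+1)k$ to get $r$ and $H$. All of $d,k,\Xi,r,H$ can be found by exhaustive search, so $H$ and $r$ are computable. What matters below is that $x_0$, $a$ and $k$ were chosen before $r$.

Let $\F$ be the class of $H$-free graphs and $\P=\P^r$, so that $\P\subseteq\F$. The coloring number of $\F$ is at least $r$, because $\C$ contains all cliques or all stable sets. To see that it equals $r$, we need a partition of $H$ into $t$ cliques and $r+1-t$ stable sets for every $t$. For $t\ge2$, use Proposition~\ref{prop:H}(c). For $t\le1$, use (b), where $B$ consists of $a+1$ pads, $t$ of which are cliques and the others stable.

We record two estimates. Fixing one balanced partition gives
\begin{equation}\label{eq:lower}
|\P_n|\ge2^{(1-1/r)n^2/2-O(n)}\,|\C_{\lfloor n/r\rfloor}|.
\end{equation}
Since $\C$ is thin, partitions in which some part has size differing from $n/r$ by $\Omega(n)$ account for only $2^{(1-1/r)n^2/2-\Omega(n^2)}$ graphs of $\P_n$. Adding a vertex to a stable part of any other graph, we get
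\begin{equation}\label{eq:smooth}
|\P_{n+1}|\ge2^{(1-1/r-o(1))n}\,|\P_n|.
\end{equation}

\subsection{Regular partitions}
Let $d'\ge d$ be given by Theorem~\ref{th:ABBM} for $\F$, and put $h=\max(|H|,2^{d'})$. We now take $\eta>0$ small, then $\gamma>0$ much smaller, then $n$ large. Set $\eta'=2^{-x_0-1}\eta$.

\begin{definition}
A partition $(V_1,\dots,V_r)$ of a graph on $[n]$ is \emph{regular} if:
\begin{enumerate}
\item[(R1)] $\big||V_i|-n/r\big|\le\gamma n$ for all $i$;
\item[(R2)] all parts become $d'$-tame after deleting at most $\gamma n$ vertices;
\item[(R3)] given, in each of some of the parts, a family of at least $\gamma n$ disjoint tuples of a common length at most $h$, and given any prescription of the edges between tuples from different parts, some choice of one tuple per family realizes the prescription.
\end{enumerate}
\end{definition}

By (R3), a set that meets two parts in at least $2h\gamma n$ vertices each is neither $d'$-tame nor $d$-tame.

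\begin{lemma}\label{lem:regular}
All but $o(|\F_n|)$ graphs of $\F_n$ have a regular partition.
\end{lemma}

\begin{proof}
Take the partition of Theorem~\ref{th:ABBM} and add the exceptional set to the first part. Then (R2) holds, and there are $2^{o(n^2)}$ choices for the partition and the edges inside the parts. By \eqref{eq:lower}, the graphs violating (R1) are negligible.

It suffices to show that uniformly random edges between the parts violate (R3) with probability $e^{-\Omega(n^2)}$. There are $n^{O(n)}$ choices for the families and the prescription. Take a prime $p$ between $\gamma n/2$ and $\gamma n$, and index $p$ tuples of each family by $\mathbb F_p$. For $(\alpha,\beta)\in\mathbb F_p^2$, try the tuples with index $\alpha+i\beta$ in $V_i$. Two of these $p^2$ trials share at most one tuple. So the trials are independent, and each succeeds with probability at least $2^{-(rh)^2}$.
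\end{proof}

For a vertex set $X$, let $\Pi_i(X)$ be the set of subsets of $X$ that are the trace of more than $\eta n$ vertices of $V_i\setminus X$. The partition is \emph{spread} if
\begin{equation}\label{eq:spread}
\prod_{i=1}^r|\Pi_i(X)|\ge2^{(r-1)|X|}\qquad\text{whenever }|X|\le x_0.
\end{equation}

\begin{lemma}\label{lem:spread}
For some $\theta>0$, the number of graphs of $\F_n$ with a regular partition that is not spread is at most
$2^{-\theta n}|\P_n|\sum_{x=1}^{x_0}|\F_{n-x}|/|\P_{n-x}|$.
\end{lemma}

\begin{proof}
Choose a set $X$ violating \eqref{eq:spread}, of size $x$, and then the graph $G-X$. In this proof, $\delta$ denotes quantities that tend to $0$ with $\eta$ and $\gamma$.

Consider two regular partitions of graphs extending $G-X$. By (R2) and the consequence of (R3) noted above, each part of the one lies in a single part of the other, up to $O(\gamma n)$ vertices. By (R1), the two partitions agree up to a permutation of the parts and $O(\gamma n)$ vertices. So there are at most $2^{\delta n}$ choices for the partition.

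All but $2^x\eta n$ vertices of $V_i\setminus X$ have their trace in $\Pi_i(X)$. The product in \eqref{eq:spread} is an integer smaller than $2^{(r-1)x}$. So the edges meeting $X$ can be chosen in at most $2^{\delta n}(2^{(r-1)x}-1)^{n/r}$ ways. For $\eta$ and $\gamma$ small, the total is at most $|\F_{n-x}|\,2^{(1-1/r)xn-2\theta n}$ with $\theta>0$. We conclude with \eqref{eq:smooth}.
\end{proof}

\subsection{From local to global structure}

\begin{proposition}\label{prop:local}
Let $G\in\F_n$ have a spread regular partition. Suppose that $G$ cannot be made $r$-colorable by deleting $3d$ vertices. Then $G\in\P$.
\end{proposition}

\begin{proof}
Assume that $G\notin\P$.

\emph{Step 1: all parts but one are nearly stable.}
Here \emph{nearly stable} means stable after deleting at most $\eta'n$ vertices. By Ramsey's theorem, each part contains $\gamma n$ disjoint cliques of size $h$ or $\gamma n$ disjoint stable sets of size $h$. If two or more parts are of the first kind, then (R3) and Proposition~\ref{prop:H}(c) give a copy of $H$. So at most one part is of the first kind.

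Suppose that two parts are not nearly stable. Each has a matching with $\eta'n/2$ edges. Choose $a$ parts, including these two and the part of the first kind if there is one. In each chosen part, take $\gamma n$ disjoint $k$-tuples inducing the same ordered graph. In the two special parts, we can require this graph to have a perfect matching.

Let $B$ consist of these $a$ ordered graphs, joined as pads. Since $k/2>a\sqrt k$, a pad with a perfect matching cannot be matched with a stable class in Observation~\ref{obs:pads}. Thus $B\notin\P^a$. By Proposition~\ref{prop:H}(b) and (R3), with stable tuples in the other $r-a$ parts, $G$ contains $H$. This is a contradiction, so we may assume that $V_2,\dots,V_r$ are nearly stable.

\emph{Step 2: consequences of \eqref{eq:spread}.}
For $1\le i\le r$, let $U_i$ be the set of vertices with at most $\eta n$ neighbors in $V_i$. A vertex of $U_i$ belongs to no member of $\Pi_i(X)$. Applying \eqref{eq:spread} to singletons shows that the $U_i$ are disjoint. Let $U_0$ be the set of remaining vertices.

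For $|X|\le x_0$, let $I(X)$ be the set of $i$ such that $\Pi_i(X)$ misses some subset of $X$. Then:
\begin{enumerate}
\item[(A)] $|I(X)|\le|X|\,2^{|X|}$, because \eqref{eq:spread} gives $(1-2^{-|X|})^{|I(X)|}\ge2^{-|X|}$;
\item[(B)] if $X$ is disjoint from $U_0\cup U_i$, then $i\notin I(X)$, because
\[
\prod_{j\ne i}|\Pi_j(X)|\le\prod_{j\ne i}2^{|X\setminus U_j|}=2^{(r-2)|X|}.
\]
\end{enumerate}

\emph{Step 3: a bounded set of obstructions.}
By hypothesis, there is a set $X_0$ consisting either of $d$ vertices of $U_0$, or of $d$ disjoint edges, each lying inside some $U_j$ with $j\ge1$.

For $1\le i\le r$ and $Y$ disjoint from $U_0\cup U_i$, let $Q_i(Y)$ be the partition with first class $U_0\cup U_i\cup Y$ and other classes $U_j\setminus Y$ for $j\ne0,i$. Since $G\notin\P$, it has an \emph{obstruction} $O_i(Y)$ of at most $h_0$ vertices: a forbidden subgraph of $\C$ in the first class, or an edge in another class. Define
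\[
X_i^0=\emptyset,\qquad X_i^{j+1}=X_i^j\cup\bigcup_{Y\subseteq X_i^j\setminus(U_0\cup U_i)}O_i(Y),
\]
so that $|X_i^j|\le u_j$.

If $|Y|<d$, then for some $j<d$ the sets $Y\cap X_i^j$ and $Y\cap X_i^{j+1}$ are equal, say to $Y'$. The partitions $Q_i(Y)$ and $Q_i(Y')$ agree on $O_i(Y')$. Hence $X_i^d$ contains an obstruction to $Q_i(Y)$ whenever $|Y|<d$.

Put $X=X_0\cup\bigcup_{i\in I(X_0)}X_i^d$. By (A), $|X|\le x_0$, and we can choose a set $I$ of $a$ indices containing $I(X)\cup\{1\}$.

\emph{Step 4: adding pads.}
Let $i\in I$. Call a trace on $X$ \emph{frequent} in $V_i$ if it is the trace of at least $\eta'n$ vertices of $V_i\setminus X$. There are $\eta'n/k-1$ disjoint $k$-tuples in $V_i\setminus X$ that contain at least $k/2^{x_0}$ vertices of each frequent trace. Among them, $\gamma n$ induce the same ordered graph together with $X$. Let $A_i$ be a copy of these tuples, attached to $X$ in the same way. Let $B$ be the graph on $X\cup\bigcup_{i\in I}A_i$ that extends $G[X]$ and in which the $A_i$ are pads.

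For $j\notin I$, the part $V_j$ is nearly stable and every subset of $X$ belongs to $\Pi_j(X)$. So $V_j$ contains $\gamma n$ disjoint stable tuples with any prescribed sequence of at most $h$ traces on $X$. If $B\notin\P^a$, then Proposition~\ref{prop:H}(b) and (R3) give a copy of $H$ in $G$. Hence $B\in\P^a$.

By Observation~\ref{obs:pads}, we can index the classes of a corresponding partition of $B$ as $(Z_i)_{i\in I}$, with $|A_i\setminus Z_i|<a\sqrt k<k/2^{x_0}$. Let $Z_{i_0}$ be the class that belongs to $\C$. Each $Z_i\cap A_i$ realizes all the traces on $X$ that are frequent in $V_i$. By the choice of $\eta'$, it therefore realizes all members of $\Pi_i(X')$, for every $X'\subseteq X$. It also contains a neighbor of every vertex of $X\setminus U_i$.

For $i\ne i_0$, the class $Z_i$ is stable, so $Z_i\cap X\subseteq U_i$. Moreover, $X\cap U_j=\emptyset$ for $j\in[r]\setminus I$. Thus the partition of $B$ agrees on $X$ with $Q_{i_0}(Y)$, where $Y=(Z_{i_0}\cap X)\setminus(U_0\cup U_{i_0})$.

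By (B), the class $Z_{i_0}$ shatters $Y$, so $|Y|<d$. This class also contains at least $d$ vertices of $X_0$, so it does not shatter $X_0$, and $i_0\in I(X_0)$. By Step 3, $X$ contains an obstruction to $Q_{i_0}(Y)$. This contradicts the choice of the partition of $B$.
\end{proof}

\subsection{Proof of Theorem \ref{th:one}}
At most $2^{(1-1/r)n^2/2+O(n)}$ graphs become $r$-colorable after deleting $3d$ vertices. This is $o(|\P_n|)$, by \eqref{eq:lower} and $|\C_m|^{1/m}\to\infty$. Put $\rho_n=|\F_n|/|\P_n|$. Lemmas~\ref{lem:regular} and~\ref{lem:spread} and Proposition~\ref{prop:local} give
\[
(1-o(1))\,\rho_n\le1+2^{-\theta n}(\rho_{n-1}+\dots+\rho_{n-x_0}).
\]
By induction $\rho_n$ is bounded, and then $\rho_n\to1$. So almost every $H$-free graph is in $\P$.

The construction in the theorem produces a uniform pair consisting of a graph of $\P_n$ and an ordered partition witnessing this. We show that w.h.p.\ the partition is unique up to permuting $V_2,\dots,V_r$, which proves the first assertion. The following properties hold w.h.p.
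\begin{enumerate}
\item[(1)] The parts have size $n/r+o(n)$ and satisfy (R3).
\item[(2)] For every $i$ and every set $X$ of at most $d$ vertices outside $V_i$, each subset of $X$ is the trace of at least $2^{-d-1}n/r$ vertices of $V_i$.
\item[(3)] No vertex can be added to $V_1$ so as to induce a graph of $\C$.
\item[(4)] The set $V_1$ cannot be made stable by deleting $d$ vertices.
\end{enumerate}
Indeed, (1) was seen above and (2) is a Chernoff bound. Given $|V_1|=m$, property (3) fails with probability at most $n|\C_{m+1}|/(2^m|\C_m|)$, which tends to $0$ by Lemma~\ref{lem:basic}(ii). Property (4) fails with probability at most $2^{O(m)}/|\C_m|$.

Consider another witnessing partition. By (R3), its classes are matched with the $V_i$ up to $O(\gamma n)$ vertices. By (2), a stable class is contained in the part it is matched with. So the class in $\C$ contains its part $V_{i_0}$ and, by (2) again, fewer than $d$ other vertices. Now (4) gives $i_0=1$, and (3) shows that the two partitions coincide.

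For unlabeled graphs, it suffices to show that the expected number of nontrivial automorphisms of a uniform graph of $\F_n$ tends to $0$. Let a permutation $\sigma$ move $j\ge2$ points. Choose a set $X$ of size $x=\min(\lceil j/3\rceil,\lfloor\sqrt n\rfloor)$ with $\sigma(X)\cap X=\emptyset$. A $\sigma$-invariant graph is determined by $G-X$ and the edges between $X$ and $X\cup\sigma^{-1}(X)$. By \eqref{eq:smooth} and $\rho_n\to1$, we have $|\F_{n-x}|\le2^{-xn/3}|\F_n|$. So the expectation is at most $\sum_{j\ge2}n^j\,2^{2x^2-xn/3}=o(1)$.

Finally, the constructed graph $\bm G$ satisfies $\dbox(W_{\bm G},\Phi_r(W_{\bm G[V_1]}))\to0$ in probability. Since $\Phi_r$ is continuous and $|V_1|\to\infty$, the last assertion follows. \qed

\section{Cographs conditioned on an induced subgraph}\label{sec:cond}

\subsection{Cotrees with marked leaves}
We recall some results of \cite[Sections 2 and 5]{Cographs}. A cotree is a rooted non-plane tree without unary nodes, whose internal nodes are decorated by $0$ or $1$. It encodes the cograph on its leaves in which two leaves are adjacent when their first common ancestor has decoration $1$. Each cograph has a unique \emph{canonical} cotree, in which decorations alternate.

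Let $L$ be the solution of $L=z+e^L-1-L$ without constant term, and put
\[
A=L'=\frac1{2-e^L},\qquad L^{\rm even}=e^{-L}A,\qquad L^{\rm odd}=A-L^{\rm even}.
\]
All these series have nonnegative coefficients. The number $m_b$ of cographs on $[b]$ is of order $b!\,b^{-3/2}(2\log2-1)^{-b}$. In particular, $m_b=b^{(1+o(1))b}$ and $m_b=O(b\,m_{b-1})$.

Let $t$ be a labeled cotree with $k$ leaves and $n_v$ internal nodes. Let $n_=$ (resp.\ $n_{\neq}$) be the number of its edges joining two internal nodes with equal (resp.\ different) decorations. By \cite[Theorem 5.3]{Cographs}, the exponential generating series of canonical cotrees with $k$ marked leaves inducing $t$ is
\begin{equation}\label{eq:Mt}
M_t=z^kA^{k+1}e^{n_vL}(L^{\rm odd})^{n_=}(L^{\rm even})^{n_{\neq}}.
\end{equation}

\subsection{Steering a uniform cograph}

\begin{proposition}\label{prop:steer}
Let $\ell\ge3$ and $k=\ell^2$. One can compute a rational $c_\ell\in(0,1]$, and for each cograph $g$ on $[\ell]$ a cograph $\hat g$ on $[k]$, with the following properties. Let $\bm G$ be a uniform cograph on $[b]$, with $b\ge2k$.
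\begin{enumerate}
\item[(i)] The probability that $\bm G$ induces $\hat g$ on $[k]$ does not depend on $g$, and is at least $c_\ell$.
\item[(ii)] Conditionally on this event, $\E[\dbox(W_{\bm G},W_g)]=O(\ell^{-1/2}+k/b)$, with an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Start from a binary cotree of $g$. Subdivide each edge whose ends have equal decorations by a node with the opposite decoration, carrying one new leaf. This adds fewer than $\ell$ leaves. Then replace each original leaf by a binary tree with $\ell-1$ or $\ell$ leaves, so that decorations alternate and there are $k$ leaves in all. Call the result $t_0$, and let $\hat g$ be its cograph.

Any cotree of $\hat g$ contracts to its canonical cotree $t_0$, which is binary. So $t_0$ is the only cotree of $\hat g$. It has $n_v=k-1$, $n_==0$ and $n_{\ne}=k-2$. Since $e^LA=2A-1$, formula \eqref{eq:Mt} becomes
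\begin{equation}\label{eq:Mt0}
M_{t_0}=z^kA^{2k-2}(2A-1),
\end{equation}
which does not depend on $g$. Write $\preceq$ for coefficientwise inequality. For any cotree $t$ with $k$ leaves,
\[
M_t\preceq z^kA^{2k-1}e^{(k-1)L}\preceq2^{k-2}M_{t_0}.
\]
This proves (i), with $1/c_\ell$ equal to $2^k$ times the number of labeled cotrees with $k$ leaves.

For (ii), we use the decomposition behind \eqref{eq:Mt}. It distributes the $b-k$ unmarked leaves into $p=2k-1$ \emph{pieces}, one for each node $v$ of $t_0$. If $v$ is not the root, consider, in the cotree of $\bm G$, the child of the $t_0$-parent of $v$ that leads to $v$. The piece of $v$ consists of the unmarked leaves below this child that are not in the pieces of descendants of $v$. The remaining leaves form the piece of the root.

The pieces are chosen independently. Their series are $A$ for a leaf, $L^{\rm even}e^L=A$ for an internal node other than the root, and $Ae^L=2A-1$ for the root. Since $A\preceq2A-1\preceq2A$, the law of their sizes has density at most $2$ with respect to the exchangeable law in which all $p$ series equal $A$. We work under the latter law.

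Let $\xi$ be the probability that two distinct uniform unmarked leaves lie in the same piece. From $A'=e^LA^3$ we get
\[
AA''=e^LA^5+3e^{2L}A^6\preceq4(A')^2.
\]
Therefore
\[
\xi=\frac{[z^{b-k-2}]\,pA''A^{p-1}}{[z^{b-k-2}]\,(A^p)''}\le\frac4{p-1}.
\]
For a vertex $i$ of $g$, consider the $p_i=2\ell+O(1)$ nodes of the tree that replaced it. Let $Y_i$ be the proportion of unmarked leaves that lie in their pieces. By exchangeability,
\[
\E[Y_i]=\frac{p_i}p=\frac1\ell+O\Big(\frac1{\ell^2}\Big),\qquad
\operatorname{Var}(Y_i)\le\frac{p_i}p\Big(\xi+\frac1{b-k}\Big).
\]
The Cauchy--Schwarz inequality gives $\sum_i\E|Y_i-1/\ell|=O(\ell^{-1/2})$. For $i\ne j$, a leaf counted by $Y_i$ and a leaf counted by $Y_j$ are adjacent exactly when $ij$ is an edge of $g$. Hence $\dbox(W_{\bm G},W_g)=O(\sum_i|Y_i-1/\ell|+1/\ell+k/b)$, and (ii) follows.
\end{proof}

\section{Finitely defined classes with a prescribed limit}\label{sec:machine}

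This section proves the following effective statement. Its notation is independent of that of Sections~\ref{sec:H} and~\ref{sec:typical}.

\begin{theorem}\label{th:effective}
There is an algorithm which takes any program and returns the forbidden subgraphs of an admissible class $\C$, with $|\C_n|=n^{\Theta(n)}$, having the following property. If the program outputs nonempty finite lists $(\Lambda_\ell)_{\ell\ge3}$ of cographs on $[\ell]$, and a uniform entry of $\Lambda_\ell$ converges in distribution to $\bm W$, then the uniform graph of $\C_n$ converges in distribution to $\bm W$.
\end{theorem}

\subsection{The counter machine}\label{ssec:schedule}
A \emph{counter machine} has finitely many states, an initial state $q_0$, and $\nu\ge2$ counters that start at $0$. The next state is determined by the current state and by the set of counters equal to $0$. On entering a state, each counter changes by an amount in $\{-1,0,1\}$ prescribed by that state. Such machines can simulate any program \cite{Minsky}. Ours never halt, never return to $q_0$, and never make a counter negative.

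Some states, including $q_0$, are \emph{breaks}. They cut the run into \emph{blocks}, each starting with a break. Some states are \emph{$0$-instructions} or \emph{$1$-instructions}. A block \emph{dictates} a graph on $[k]$ if it enters one instruction state for each pair of distinct $i,j\in[k]$, and no other. At that moment the first two counters hold $i-1$ and $j-1$, and the state is a $1$-instruction exactly when $ij$ is an edge.

From the given program we build a machine that runs through \emph{levels} $\ell=3,4,\dots$. Level $\ell$ consists of
\[
N_\ell=\left\lceil\Big(\frac{(\ell+1)^2(|\Lambda_{\ell+1}|+1)}{c_\ell\,c_{\ell+1}}\Big)^2\right\rceil
\]
\emph{rounds}. Each round has one block for each entry $g$ of $\Lambda_\ell$, and this block dictates $\hat g$. If the program fails to produce a list, the machine simply computes forever.

\subsection{A class of colored graphs}
Let $\tau=\nu+3$. A \emph{machine color} is a triple consisting of a \emph{residue} in $\mathbb Z/\tau\mathbb Z$, a state, and a bit called the \emph{flag}. Number the machine colors from $1$ to $c$. Set
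\[
D_i=200(i+1)\quad(0\le i\le c),\qquad\kappa=\sum_{i=0}^cD_i,\qquad\Delta=4(\kappa+4).
\]
We color the vertices of a graph with the machine colors and with further colors $B,R_0,\dots,R_c$. We use the same letters for the color classes, and write $P$ for the set of vertices with a machine color.

The set $B$ will carry the limit and $P$ the run of the machine. The cliques $R_1,\dots,R_c$ will make the colors readable in the uncolored graph, and $R_0$ will ensure that $P$ is large. A coloring is \emph{valid} if it satisfies the conditions below.

\begin{enumerate}
\item[(V1)] The $R_i$ are pairwise anticomplete cliques. A vertex of machine color $\alpha$ is complete to $R_\alpha$ and $R_{\alpha+1}$, where $R_{c+1}=R_1$, and anticomplete to the other $R_i$ with $i\ge1$. A vertex of $R_0$ has at most one neighbor in $P$, and a vertex of $P$ has at most $\Delta$ neighbors in $R_0$.

\item[(V2)] The set $B$ induces a cograph. A vertex of $B$ has at most $D_i$ neighbors in each $R_i$, and at most one in $P$.

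\item[(V3)] The vertices of each residue induce a disjoint union of monochromatic cliques, called \emph{cells}. A vertex of $P$ has at most one neighbor of the next residue, its \emph{parent}, and at most $40$ of the previous residue, its \emph{children}. Two vertices that have parents lie in the same cell if and only if their parents do. At most one cell, the \emph{initial cell}, has residue $0$ and state $q_0$, and its vertices have no children.
\end{enumerate}
If some vertex of a cell $X$ has a parent, we write $X^+$ for the cell of that parent. The map $X\mapsto X^+$ is injective. We denote its iterates by $X^{+j}$, for $j\in\mathbb Z$, when they exist. Cells of residue $1$ are \emph{value cells}, cells of residue $2$ are \emph{selectors}, and cells of residue $2+i$, for $1\le i\le\nu$, are \emph{counter cells} for the $i$th counter.
\begin{enumerate}
\item[(V4)] A value cell and a counter cell are either anticomplete or complete. In the second case they are \emph{linked}. A counter cell is linked to at most one value cell. Links and parent edges are the only edges between distinct cells.

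\item[(V5)] A vertex of the initial cell has at most $6$ neighbors in $B$. At most one edge joins a given selector to $B$, and its end in $B$ is \emph{selected} by that cell. There are no other edges between $P$ and $B$.

\item[(V6)] The following rules hold whenever the cells they mention exist.
\begin{itemize}
\item The cells $X$ and $X^+$ have the same state unless $X^+$ has residue $0$.
\item If $X$ is the initial cell, then $X^{+3},\dots,X^{+(\tau-1)}$ are linked to $X^+$.
\item Let $Y$ be a counter cell linked to $V$. If the state of $Y^{+\tau}$ changes that counter by $e$, then $Y^{+\tau}$ is linked to $V^{+e\tau}$.
\item Let $Y_1,\dots,Y_\nu$ be consecutive counter cells, linked to $V_1,\dots,V_\nu$. The state of $Y_\nu^+$ is the one that follows the state of $Y_\nu$ when the counters equal to $0$ are those $i$ for which $V_i$ has state $q_0$.
\end{itemize}

\item[(V7)] Call a cell a \emph{break cell} if it has residue $0$ and its state is a break. The cells $X$ and $X^+$ have the same flag unless $X^+$ is a break cell. At most one break cell is flagged, that is, has flag $1$. Finally, let $Y$ be a flagged cell of residue $3$ whose state is a $\beta$-instruction. Suppose that $Y$ and $Y^+$ are linked to $V$ and $V'$, and that $V^+$ and $V'^+$ select distinct vertices. Then these vertices are adjacent if and only if $\beta=1$.
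\end{enumerate}

Each condition forbids finitely many configurations, since each relation between two cells is witnessed by two vertices. So the validly colored graphs form a finitely defined class $\I$.

The \emph{main chain} consists of the initial cell $X_0$ and its successors $X_1,\dots,X_m$. The other vertices of $P$ are \emph{stray}. By induction, (V6) forces the main chain to follow the run of the machine. The cells $X_{\tau t},\dots,X_{\tau t+\tau-1}$ carry the state at time $t$, and $X_{\tau t+2+i}$ is linked to $X_{\tau v+1}$, where $v$ is the value of the $i$th counter at time $t$. This value cell exists because $v\le t$.

Conversely, a chain that follows the run satisfies (V6). By (V7), either no cell of the main chain is flagged, or its flagged cells are those of one block.

\begin{lemma}\label{lem:coarse}
We have $|\I_n|=n^{(\kappa+1+o(1))n}$. For every $\eps>0$, all but a proportion $n^{-\Omega(n)}$ of $\I_n$ satisfy $|B|\ge(1-\eps)n$ and $|R_0|\ge\sqrt n$.
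\end{lemma}

\begin{proof}
For the lower bound, take $P=\emptyset$ and $|R_i|=\lfloor n/\log n\rfloor$ for all $i$.

For the upper bound, choose the coloring in $2^{O(n)}$ ways, and let $b=|B|$. Choose the cograph on $B$ and its edges to the $R_i$. For each vertex of $R_0$, give its neighbor in $P$. For each vertex of $P$, give the least vertex of its cell, its parent, a vertex of the linked cell if it lies in a counter cell, and its at most $6$ neighbors in $B$. This determines the graph, in at most
\[
2^{O(n)}\,n^{b}\,n^{9(n-b)}\prod_i(|R_i|+1)^{D_ib}
\]
ways. All assertions follow.
\end{proof}

\subsection{Forgetting the colors}\label{ssec:forget}
The underlying graphs of $\I$ need not form a finitely defined class. We therefore define $\C$ as the class of graphs in which every subgraph with at most $k_1$ vertices has a valid coloring. The constant $k_1$ is specified below.

\begin{proposition}\label{prop:forget}
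For a suitable computable $k_1$, we have $|\C_n|\sim|\I_n|$, and the uniform graph of $\C_n$ is at total variation distance $o(1)$ from the underlying graph of a uniform element of $\I_n$.
\end{proposition}

The proof needs a bound for graphs in which the colors cannot be read. Call a graph \emph{light} if one of the following holds: all its subgraphs with at most $k_2$ vertices have a valid coloring using only $B$ and machine colors; or all of them have a valid coloring using only $R_1,\dots,R_c$ and machine colors.

\begin{lemma}\label{lem:light}
For a suitable absolute constant $k_2$, there are at most $(n+1)^{96n}$ light graphs on any given set of at most $n$ vertices.
\end{lemma}

\begin{proof}
We claim that a nonempty light graph has a vertex of degree at most $94$, or two vertices whose closed neighborhoods differ in at most $94$ vertices. The bound follows by removing such vertices one at a time.

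Suppose that the claim fails. Given a set $Z$ of at most $8$ vertices, form $Z'$ by adding $95$ neighbors of each of them. For each pair in $Z'$, add $95$ vertices on which their closed neighborhoods differ. Let $k_2$ bound the size of the resulting set, and color this set as in the definition.

In such a coloring, two vertices of the same cell, or of the same $R_i$, have closed neighborhoods that differ in at most $2(40+1+6)=94$ vertices. So $Z'$ meets each cell and each $R_i$ at most once. A vertex of $P\cap Z'$ outside the value cells then has at most $11$ neighbors in $Z'$. Hence every vertex of $Z\cap P$ lies in a value cell, and these cells are distinct.

In the first case of the definition, $Z$ therefore induces a cograph. So the whole graph is $P_4$-free, and it has two twins, a contradiction.

In the second case, let $Z$ consist of an edge and three neighbors of each of its ends. One end lies in a value cell. Its neighbors in $Z$ lie in distinct cliques $R_i$, so there are at most two of them, again a contradiction.
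\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forget}]
Put $s=\Delta+1$. A \emph{frame} is a family $Y=(Y_0,\dots,Y_c)$ of disjoint vertex sets of size at most $s$; we also write $Y$ for their union. An index $i$ is \emph{full} if $|Y_i|=s$. A coloring \emph{respects} $Y$ if $Y_i\subseteq R_i$ for all $i$, with equality when $i$ is not full.

Let $k_0$ be at least $(\kappa+3)k_2$ and at least the sizes of the forbidden subgraphs of $\I$. A frame of $G$ is \emph{good} if, for every set $Z$ of at most $k_0$ vertices, $G[Y\cup Z]$ has a valid coloring that respects $Y$.

\emph{Step 1: every $G\in\C$ has a good frame.}
This is a bounded search argument, as in Step 3 of the proof of Proposition~\ref{prop:local}. Suppose that every frame $Y$ fails, as witnessed by a set $Z(Y)$. Put $T^0=\emptyset$, and obtain $T^{j+1}$ from $T^j$ by adding $Z(Y)$ for all frames $Y\subseteq T^j$. We take for $k_1$ the resulting computable bound on $|T^{s(c+1)+1}|$.

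Color this last set validly. Choose increasing frames $Y^j$ with $Y_i^j\subseteq R_i\cap T^j$ and $|Y_i^j|=\min(s,|R_i\cap T^j|)$. For some $j\le s(c+1)$, we have $Y^j=Y^{j+1}$. Then the restriction of the coloring to $Y^j\cup Z(Y^j)$ respects $Y^j$, a contradiction.

\emph{Step 2: frames in which all indices are full.}
Say that a vertex \emph{sees} a full index $i$ if it is adjacent to all vertices of $Y_i$ other than itself. In a valid coloring respecting $Y$, a vertex of $B$ sees nothing and a vertex of $R_i$ sees only $i$. A vertex of machine color $\alpha$ sees exactly the full indices among $\alpha$ and $\alpha+1$.

If all indices are full, the color of a vertex is thus determined by what it sees. The colorings of the sets $Y\cup Z$ then fit together into a coloring of $G$, which is valid by the choice of $k_0$.

\emph{Step 3: the other graphs are negligible.}
We count the graphs with a good frame in which some index is not full. Let $U$ be the union of the $Y_i$ that are not full. Let $S$ be the set of vertices that see $0$, which is empty if $0$ is not full. Let $N$ be the set of vertices that see some full $i\ge1$, and let $T$ be the set of remaining vertices.

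In every local coloring provided by the frame, vertices of $S$ have color $R_0$, vertices of $N$ lie in $P$ or in some $R_i$ with $i\ge1$ full, and vertices of $T$ lie in $B\cup P$. The frame, the four sets and the edges meeting $U$ can be chosen in $2^{O(n)}$ ways.

The set $S$ is a clique. A vertex outside $S$ with more than $D_0$ neighbors in $S$ lies in $P$ in any local coloring that includes $D_0+1$ of these neighbors. So each vertex of $S$ is adjacent to at most one such vertex. The edges meeting $S$ can thus be chosen in at most $2^{O(n)}n^{(D_0+1)n}$ ways.

Let $\kappa'$ be the sum of the $D_i$ over the full indices $i\ge1$. Let $T'$ be the set of vertices of $T$ with more than $\kappa'+1$ neighbors in $N$. There are at most $2^{O(n)}n^{(\kappa'+1)n}$ choices for $T'$ and for the edges between $N$ and $T\setminus T'$.

A vertex of $T'$ lies in $P$ in any local coloring that includes $\kappa'+2$ of its neighbors in $N$. Hence $G[N\cup T']$ is light, and so is $G[T]$. These two graphs contain all remaining edges.

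Since some index is not full, Lemma~\ref{lem:light} bounds the total by $2^{O(n)}n^{(\kappa-200+2+192)n}$. This is $o(|\I_n|)$.

\emph{Step 4: the coloring is almost always unique.}
A graph has $2^{O(n)}$ colorings. It therefore suffices to show that at most $n^{-\Omega(n)}|\I_n|$ graphs have two valid colorings. By Lemma~\ref{lem:coarse}, we may assume that both satisfy $|B|\ge(1-\eps)n$, with $\eps=1/(\kappa+9)$. We use primes for the second coloring.

If $|R_i\cap R_i'|\ge s$ for all $i$, the colorings coincide by Step 2. Suppose that this is not the case. By (V1), each $R_i$ meets at most one $R'_j$, and conversely. So the pairs $(i,j)$ with $|R_i\cap R'_j|\ge s$ form a partial bijection other than the identity of $\{0,\dots,c\}$. The sum of $\min(D_i,D_j)$ over these pairs is at most $\kappa-200$.

A vertex of $B\cap B'$ thus has $O(n^{\kappa-200})$ possible neighborhoods in $\bigcup_{i,j}R_i\cap R'_j$. Its other neighbors in $\bigcup_iR_i$ are given by the cograph on $B'$ and by at most one neighbor in $P'$. We encode all other edges as in Lemma~\ref{lem:coarse}. The number of graphs is at most
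\[
2^{O(n)}\,n^{(\kappa-200+3+(\kappa+9)\eps)n},
\]
as required. Every underlying graph of $\I$ belongs to $\C$, so the proposition follows.
\end{proof}

In particular, $\C$ is admissible and $|\C_n|=n^{\Theta(n)}$, whatever the program does.

\subsection{The run is long}
We use switchings. If each element of a set $\mathcal A$ can be transformed into at least $f$ elements of $\I_n$, each of which arises from at most $f'$ elements of $\mathcal A$, then $|\mathcal A|\le(f'/f)|\I_n|$.

\begin{lemma}\label{lem:long}
W.h.p., a uniform element of $\I_n$ has no stray vertex, and its main chain has $\Omega(\log n)$ cells.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coarse}, we may assume that $|B|\ge0.99n$ and $|R_0|\ge\sqrt n$. Then at least $0.9n$ vertices of $B$ have no neighbor in $P$; call them \emph{free}. Below, $C$ denotes constants that depend only on the machine.

\emph{Step 1: there is no stray vertex.}
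Suppose that there are $j\ge1$ stray vertices. No parent edge joins them to the main chain, and the counter cells of the main chain are not linked to them. Delete all their edges except those to $R_0$. Move them into the initial cell, creating it if necessary, with the edges that this requires. Give each of them six free neighbors, all distinct. The result is valid, and there are at least $(n^6/C)^j$ results.

To reverse the operation, give the $j$ vertices and, for each of them, its color, the least vertex of its cell, its parent, a vertex of its linked cell if it lay in a counter cell, and its neighbor in $B$. This leaves at most $(Cn^5)^j$ possibilities. So the probability of having stray vertices is at most $\sum_{j\ge1}(C/n)^j=o(1)$.

For the next steps, the \emph{skeleton} of an element of $\I_n$ is obtained by setting all flags to $0$, adjusting the edges to $R_1,\dots,R_c$ accordingly, and deleting the edges inside $B$. A skeleton with $|B|=b$ comes from at least $m_b$ elements. If it has no stray vertex, it comes from at most $(n+1)m_b$ elements. We now switch on skeletons without stray vertices.

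\emph{Step 2: fewer than $n^{1/4}$ vertices of $R_0$ have no neighbor in $P$.}
Otherwise, take the least free vertex, delete its edges, and move it into the initial cell. Join it to $\Delta$ vertices of $R_0$ that had no neighbor in $P$. There are at least $n^{\Delta/4}/C$ results.

The operation is reversed by giving the vertex and its old neighbors, in at most $Cn^{\kappa+1}$ ways. Since $m_b\le Cn\,m_{b-1}$, the probability of failure is at most $Cn^{\kappa+3-\Delta/4}=o(1)$. We may thus assume that $|P|\ge\sqrt n/(2\Delta)$. In particular, $X_0$ exists.

\emph{Step 3: every cell has fewer than $n^{1/4}$ vertices without a parent.}
Otherwise, let $X_j$ be the first cell for which this fails, and let $v$ be the least vertex of $X_0$. Add a new vertex to $X_{j+1}$; if $j=m$, create this cell with the color and link dictated by the run. Make the new vertex the parent of $40$ vertices of $X_j\setminus\{v\}$ that had none. Then delete $v$, and give its label and its neighbors in $R_0$ to the new vertex. Since $\I$ is hereditary, the result is a valid skeleton. There are at least $n^{10}/C$ results.

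The operation is reversed by giving $v$, its old parent and its old neighbors in $B$, in at most $Cn^8$ ways. With the factor $n+1$ for the flags, the probability of failure is $O(1/n)$.

We now have $|X_j|\le n^{1/4}+40|X_{j+1}|$ for all $j\le m$, where $X_{m+1}=\emptyset$. Hence $|P|\le n^{1/4}40^{m+2}$. Together with $|P|\ge\sqrt n/(2\Delta)$, this gives $m=\Omega(\log n)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:effective}}
Suppose that the program outputs lists as in the statement. By Proposition~\ref{prop:forget} and Lemma~\ref{lem:coarse}, it suffices to show that the cograph on $B$, in a uniform element of $\I_n$, converges to $\bm W$.

Condition on the skeleton with its edges between selectors and $B$ removed. We may assume that $b=|B|\ge0.99n$ and that the conclusion of Lemma~\ref{lem:long} holds. It remains to choose the flags, the selected vertices and the cograph.

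Let $\Omega$ be the set of choices for the selections and the cograph when nothing is flagged. Under the uniform law on $\Omega$, the cograph is uniform and independent of the selections. Each selector selects no vertex with probability at most $2/n$. Flagging a block restricts us to a subset of $\Omega$, whose probability we call the \emph{weight} of the block. So a block is flagged with probability proportional to its weight, and the option of flagging nothing has weight $1$.

Consider a block of level $\ell$ that is completed within the main chain, and dictates $\hat g$. Let $k=\ell^2$. If $\ell>3$, then $n\ge N_{\ell-1}\ge(k/c_\ell)^2$. Hence, for $n$ large,
\[
k\le\sqrt n,\qquad 2k/n\le2c_\ell/\sqrt n,
\]
uniformly over all such blocks.

Let $\mathcal E_\ell$ be the event that each of the first $k$ selectors selects a vertex; it fails with probability at most $2k/n$. On $\mathcal E_\ell$, flagging the block amounts to requiring that these $k$ vertices induce $\hat g$. By Proposition~\ref{prop:steer}(i), this part of the weight is the same for all blocks of level $\ell$, and is at least $c_\ell/2$. The rest of the weight is at most $2k/n$, which is a proportion $O(n^{-1/2})$ of it.

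Let $\ell^*$ be the level in progress at the end of the main chain. By Lemma~\ref{lem:long}, $\ell^*\to\infty$. The unfinished round and the option of flagging nothing have total weight at most $|\Lambda_{\ell^*}|+1$. Level $\ell^*-1$ has weight at least
\[
\tfrac12N_{\ell^*-1}\,c_{\ell^*-1}\ge\tfrac12\,\ell^*\,(|\Lambda_{\ell^*}|+1).
\]
In addition, every fixed level has bounded weight. So, for any fixed $\ell_0$, w.h.p.\ the flagged block belongs to a completed round of some level $\ell\ge\ell_0$, and $\mathcal E_\ell$ holds.

Given the round and $\mathcal E_\ell$, the dictated graph is $\hat{\bm g}$, where $\bm g$ is a uniform entry of $\Lambda_\ell$. The cograph on $B$ is then uniform, conditioned to induce $\hat{\bm g}$ on the selected vertices. By Proposition~\ref{prop:steer}(ii), its expected cut distance to $\bm g$ is $O(\ell_0^{-1/2}+n^{-1/2})$. We let $n\to\infty$ and then $\ell_0\to\infty$. \qed

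\subsection{Proof of Theorem \ref{th:all}}
Lemma~\ref{lem:lists} and Theorem~\ref{th:effective} show that (a) implies (b), with an admissible class having $n^{O(n)}$ graphs of size $n$. Applying Theorem~\ref{th:one} to this class gives (c).

Conversely, the expected subgraph densities of the uniform graph of size $n$ in a finitely defined class are rationals that can be computed from $n$. So (b) implies (a), and (c) implies that $\Phi_r(\bm W)$ is limit-computable.

To pass from $\Phi_r(\bm W)$ to $\bm W$, we use homomorphism densities $t(g,\cdot)$, which are related to induced densities by computable invertible linear formulas. Splitting the vertices of $g$ among the $r$ intervals shows that $t(g,\Phi_r(W))-r^{-|g|}t(g,W)$ is a computable rational linear combination of the $t(g',W)$, where $g'$ ranges over the proper subgraphs of $g$, including the empty one. This triangular system can be inverted, so $\bm W$ is limit-computable. \qed

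\section{Non-convergence and undecidability}\label{sec:none}

We prove Theorem~\ref{th:none}. By Theorem~\ref{th:one}, the labeled and unlabeled models behave in the same way for all the graphs $H$ below, so we consider labeled graphs.

To a program that computes bits $\beta_3,\beta_4,\dots$, associate the lists $\Lambda_\ell$ whose only entry is the edgeless graph if $\beta_\ell=0$, and the complete graph if $\beta_\ell=1$. Theorems~\ref{th:effective} and~\ref{th:one} compute from the program a pair $(H,r)$ with the following property:
\begin{equation}\label{eq:bits}
\text{if $\beta_\ell=\beta$ for all large $\ell$, the uniform $H$-free graph converges to $\Phi_r(\beta)$.}
\end{equation}
The edge density of $\Phi_r(\beta)$ is $e(\beta)=\frac12(1-\frac1r)+\beta/r^2$. Let $e_n$ be the expected edge density of the uniform $H$-free graph on $[n]$. It is computable from $H$ and $n$.

By Kleene's recursion theorem \cite[Chapter 11]{Rogers}, a program may use its own code, and hence its own pair $(H,r)$. Consider the program that sets $\beta_3=0$ and
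\[
\beta_{\ell+1}=
\begin{cases}
1-\beta_\ell&\text{if }|e_\ell-e(\beta_\ell)|<1/(3r^2),\\
\beta_\ell&\text{otherwise.}
\end{cases}
\]
If $\beta_\ell$ were eventually equal to $\beta$, then \eqref{eq:bits} would give $e_\ell\to e(\beta)$, and the bit would change. So it changes infinitely often. Consequently, $e_\ell$ is infinitely often within $1/(3r^2)$ of $e(0)$, and infinitely often within $1/(3r^2)$ of $e(1)$. This proves (i).

For (ii), take a Turing machine $T$, and modify the program so that the bit no longer changes once $T$ has halted within $\ell$ steps. The recursion theorem is uniform in $T$, so $H$ is computable from $T$. The uniform $H$-free graph converges if and only if $T$ halts.

For (iii), let $\beta_\ell=1$ if $T$ halts within $\ell$ steps, and $\beta_\ell=0$ otherwise. By \eqref{eq:bits}, the limit is $\Phi_r(1)$ if $T$ halts and $\Phi_r(0)$ if it does not. \qed

\begin{remark}
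The graphs $H$ obtained here are enormous, and we do not know how small an example of non-convergence can be. Theorem~\ref{th:all} is restricted to cographons because Proposition~\ref{prop:steer} relies on cotrees. We do not know whether every limit-computable random graphon whose samples lie in a thin hereditary class is the limit of uniform graphs in a finitely defined class.
\end{remark}

\end{document}
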